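# A second-moment proof of the law of long strange segments for moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Samorodnitsky found the almost sure growth rate of long strange segments of a light-tailed moving average in eight regimes of short and long memory. We prove their theorem from one short variance estimate, which is the same in all eight regimes. It uses no truncation, no independent blocks and no moment generating functions. It also improves the constant in two regimes. An independent final section gives a short proof of their ruin estimates.

## 1. The known theorem

Let $(Z_i)_{i\in\mathbb Z}$ be i.i.d. centered random vectors in $\mathbb R^d$ with finite variance, let $\phi\in\ell^2(\mathbb Z)$, and put
$$X_n=\sum_i\phi_{n-i}Z_i,\qquad S_n=X_1+\dots+X_n,\qquad S_0=0 .$$
Fix a Borel set $A$ and positive nondecreasing sequences $a_n,b_n\to\infty$. Write $A(\eta)=\{x:\operatorname{dist}(x,A^c)>\eta\}$.

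Call a segment $(l-n,l]$, with $1\le n\le l$, *strange* if $(S_l-S_{l-n})/a_n\in A$. Let $T_r$ be the first time at which a strange segment of length at least $r$ ends. Let $R_m$ be the greatest length of a strange segment ending by time $m$. Thus $R_m\ge r$ if and only if $T_r\le m$. When there is no such segment, set $T_r=\infty$ or $R_m=0$. We also set $b_0=b_1$, $1/0=\infty$ and $1/\infty=0$.

**The eight regimes.** In [2], $\Lambda(\lambda)=\log Ee^{\lambda\cdot Z_0}$ is finite near $0$, and the coefficients are of one of two kinds.

- **(S)** $\sum|\phi_i|<\infty$ and $\sum\phi_i=1$. Here put $\alpha=1$ and $\Psi_n=1$.
- **(R)** $\sum|\phi_i|=\infty$ and $\phi_{\pm n}/\psi(n)\to p_\pm\ge0$, where $p_++p_-=1$ and $\psi$ is regularly varying of index $-\alpha$, with $1/2<\alpha\le1$. Here put $\Psi_n=\sum_{i=1}^n\psi(i)$.

Let $x_n=a_n/(n\Psi_n)$. Each kind has four regimes, called S1–S4 and R1–R4. Each regime comes with a function $G$.

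1. $x_n=1$ and $b_n=n$. Here $G=\Lambda$.
2. As in 1, with $\Lambda$ finite everywhere.
3. $x_n\to0$, $nx_n^2/\log n\to\infty$ and $b_n\sim nx_n^2$. Here $G(\lambda)=\frac12\lambda\cdot\Sigma\lambda$, where $\Sigma=\operatorname{Cov}Z_0$.
4. $x_n\to\infty$, and $\Lambda(ye_y)/\tau(y)\to\zeta(e)$ whenever unit vectors $e_y$ converge to $e$ as $y\to\infty$. The function $\zeta\ge0$ is bounded, and $\tau$ is regularly varying of index $\beta>1$. Also $b_n\sim n\tau(y_n)$, where $y_n=\sup\{y:\tau(y)/y\le x_n\}$. Here $G(\lambda)=\zeta(\lambda/|\lambda|)|\lambda|^\beta$.

Put $L=G$ if $\alpha=1$. Otherwise put
$$L(\lambda)=\int_{\mathbb R}G(h(x)\lambda)\,dx,\qquad h(x)=(1-\alpha)\int_x^{x+1}p_{\operatorname{sgn}y}\,|y|^{-\alpha}\,dy .$$
Define
$$I_l(x)=\sup_{\lambda\in\mathbb R^d}\{\lambda\cdot x-L(\lambda)\},\qquad I_u(x)=\sup_{\lambda\in\Pi}\{\lambda\cdot x-L(\lambda)\}.$$
In regimes 2–4, $\Pi=\mathbb R^d$. In regime 1, $\Pi$ consists of those $\lambda$ with $\limsup_n\sup_i\Lambda(\lambda(\phi_{i+1}+\dots+\phi_{i+n})/\Psi_n)<\infty$. In R1 one also requires $\Lambda$ to be finite near $\min(p_+,p_-)\lambda$ if $\alpha<1$, and near $\lambda$ if $\alpha=1$.

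The paper [2] starts from the following large deviation bounds for a single sum, which it quotes from [1, Theorems 2.2 and 2.4]. For every Borel set $B$,
$$-\inf_{B^\circ}I_l\le\liminf_n\frac{\log P(S_n/a_n\in B)}{b_n}\le\limsup_n\frac{\log P(S_n/a_n\in B)}{b_n}\le-\inf_{\bar B}I_u .\tag{1}$$
(In R4, $L$ is finite when $\alpha\beta>1$, a condition left tacit in [1, 2]. Theorem 1 below does not need it, and our deduction of Theorem A is valid whenever (1) holds.)

Set $I_*=\inf_{\bar A}I_u$. In regimes 2–4 set $I^*=\inf_{A^\circ}I_l$. In regime 1, [2] sets
$$I^*=\inf_{\eta\in\Theta}\ \inf_{A(\eta)}I_l,\qquad \Theta=\Big\{\eta>0:\ \eta\,\sup\Pi>\inf_{A(\eta)}I_l\Big\}.$$
The exact form of $\Theta$ will play no role in our proof.

**Theorem A** ([2, Theorem 2.3]). *In each of the eight regimes, almost surely,*
$$I_*\le\liminf_r\frac{\log T_r}{b_r}\le\limsup_r\frac{\log T_r}{b_r}\le I^*,\tag{2}$$
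$$\liminf_m\frac{b_{R_m+1}}{\log m}\ge\frac1{I^*},\qquad \limsup_m\frac{b_{R_m}}{\log m}\le\frac1{I_*}.\tag{3}$$
*If $b_{n+1}/b_n\to1$, then $b_{R_m+1}$ may be replaced by $b_{R_m}$.*

This statement contains one necessary correction. In [2] the first inequality of (3) is printed with $b_{R_m}$ and without the condition $b_{n+1}/b_n\to1$. The condition is automatic in regimes 1 and 2, and whenever $a_n$ is regularly varying. Without it the printed inequality is false, as Section 4 shows.

**The previous proof.** The proof in [2], the only one I know, truncates each sum of length $r$ to $2r^2+1$ innovations in order to obtain independent blocks. It then needs two inputs beyond (1):

- a second large deviation principle, for the truncated sums, obtained by going back into the proofs in [1];
- an exponential bound on the discarded tails, which rests on the regime-by-regime asymptotics of moment generating functions in [1].

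In S1 and R1 the second input is used only in a restricted range, and this produces $\Theta$. Blocking is also the standard method for laws of Erdős–Rényi type [3] in other dependent settings; see, for example, [4].

## 2. What is new

We remove both of these inputs, and the distinction between the regimes, by proving the following.

**Theorem 1.** *Suppose that $Z_0$ has finite moments of all orders, that $\phi\in\ell^s$ for some $s<2$, and that $b_n/\log n\to\infty$. Put*
$$J_*=\liminf_n\frac{-\log P(S_n/a_n\in A)}{b_n},\qquad J^*=\inf_{\eta>0}\limsup_n\frac{-\log P(S_n/a_n\in A(\eta))}{b_n}.$$
*Then all conclusions of Theorem A hold with $J_*,J^*$ in place of $I_*,I^*$.*

The proof uses no large deviation theory. The bounds (1) enter only afterwards, to evaluate the constants.

**Theorem 1 implies Theorem A.** All moments of $Z_0$ are finite because $\Lambda$ is finite near $0$. Under either (S) or (R), $\phi\in\ell^s$ for every $s\in(1/\alpha,2)$. The condition $b_n/\log n\to\infty$ is immediate in regimes 1–3. In regime 4 we have $y_n\to\infty$, so $b_n/n\to\infty$.

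Now apply (1) to $A$ and to the open sets $A(\eta)$, whose union is $A^\circ$. This gives
$$J_*\ge I_*,\qquad J^*\le\inf_{A^\circ}I_l\le I^*.\qquad\square$$

In particular, the constant $\inf_{A^\circ}I_l$ is valid in S1 and R1 too.

## 3. Proof of Theorem 1

We count strange segments with a weight that is a high power of a Lipschitz function. The gradient of such a weight is controlled by almost the first power of the weight itself. As a result, the variance of the count is controlled by a power less than one of its second moment.

Besides Hölder's inequality, we use two textbook facts. The first is Young's inequality: $\|u*v\|_{1/\theta}\le\|u\|_s\|v\|_s$ for sequences on $\mathbb Z$, when $1<s<2$ and $\theta=2/s-1$.

The second is the Efron–Stein inequality ([5]; see [6, Theorem 3.1]). Let $F$ be a bounded measurable function of $(Z_i)$. Let $F^{(i)}$ be its value when $Z_i$ is replaced by an independent copy $Z_i'$. Then
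$$\operatorname{Var}F\le\sum_iE\,(F-F^{(i)})_+^2.\tag{4}$$
The usual proof covers infinitely many variables. Reveal the $Z_i$ one at a time. The martingale increment of $F$ at $Z_i$ is a conditional expectation of $F-E[F\mid Z_j,\,j\ne i]$. Its second moment is therefore at most $\frac12E(F-F^{(i)})^2=E(F-F^{(i)})_+^2$. Summing over $i$ gives (4).

**Lemma 2.** *Let $1<s<2$, $\theta=2/s-1$ and $q\ge1/\theta$. Let $W_k=\sum_ic_{k-i}Z_i$ with $c\in\ell^s$. Let $g:\mathbb R^d\to[0,1]$ be 1-Lipschitz, with $p:=E\,g(W_1)^q>0$. Then for every $N\ge1$,*
$$P\big(g(W_1)=\dots=g(W_N)=0\big)\le C_q\,\|c\|_s^2\;p^{-1/q}\,(Np)^{-\theta},$$
*where $C_q=4q^2(E|Z_0|^{2q})^{1/q}$.*

*Proof.* Put $f_k=g(W_k)^q$ and $F=\sum_{k=1}^Nf_k$, so that $EF=Np$. Replacing $Z_i$ by $Z_i'$ moves $W_k$ by a distance $|c_{k-i}|\,|Z_i-Z_i'|$. Since $x^q-y^q\le qx^{q-1}|x-y|$ for $x,y\ge0$,
$$(F-F^{(i)})_+\le q\,|Z_i-Z_i'|\sum_{k=1}^N|c_{k-i}|\,f_k^{1-1/q}.$$
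Square this, and apply Hölder's inequality with exponents $q$ and $q/(q-1)$ to the expectation of each term. With $\Gamma_j=\sum_i|c_ic_{i+j}|$, inequality (4) gives
$$\operatorname{Var}F\le C_q\sum_{k,l=1}^N\Gamma_{k-l}\,(Ef_kf_l)^{1-1/q}.$$
Now use, in turn, the bound $Ef_kf_l\le p$, Hölder's inequality for the double sum, and Young's inequality $\|\Gamma\|_{1/\theta}\le\|c\|_s^2$:
$$\begin{aligned}
\operatorname{Var}F&\le C_q\,p^{\theta-1/q}\sum_{k,l=1}^N\Gamma_{k-l}\,(Ef_kf_l)^{1-\theta}\\
&\le C_q\,p^{\theta-1/q}\Big(N\sum_j\Gamma_j^{1/\theta}\Big)^{\theta}(EF^2)^{1-\theta}\\
&\le C_q\,\|c\|_s^2\;p^{-1/q}\,(Np)^\theta\,(EF^2)^{1-\theta}.
\end{aligned}$$
By Cauchy–Schwarz, $P(F=0)\le\operatorname{Var}F/EF^2$. Since $EF^2\ge(Np)^2$, the lemma follows. $\square$

*Proof of Theorem 1.* We may assume $1<s<2$. Put $\theta=2/s-1$. Because $b_n/\log n\to\infty$, the series $\sum_n n^2e^{-\delta b_n}$ converges for every $\delta>0$. The bounds involving $J^*$ are trivial if $J^*=\infty$, and those involving $J_*$ are trivial if $J_*=0$.

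**Upper bound on $T_r$.** Fix $J>J^*$ and $\varepsilon>0$. Choose $q\ge1/\theta$ with $J/q<\varepsilon\theta$. Apply Lemma 2 to
$$W_k=\frac{X_k+\dots+X_{k+r-1}}{a_r},\qquad g(x)=\min\{1,\operatorname{dist}(x,A^c)\},\qquad N=\lceil e^{(J+\varepsilon)b_r}\rceil .$$
Here $c_j=(\phi_j+\dots+\phi_{j+r-1})/a_r$, so $\|c\|_s\le r\|\phi\|_s/a_1$. For a suitable $\eta\in(0,1)$ and all large $r$,
$$p\ge\eta^q\,P(S_r/a_r\in A(\eta))\ge e^{-Jb_r}.$$
If $g(W_k)>0$ for some $k\le N$, then $T_r\le N+r$. Hence, for large $r$ and a constant $C$ independent of $r$,
$$P(T_r>N+r)\le Cr^2e^{-(\varepsilon\theta-J/q)b_r}.$$
This is summable. By Borel–Cantelli, $\limsup_r b_r^{-1}\log T_r\le J+\varepsilon$ almost surely. Let $J\downarrow J^*$ and $\varepsilon\downarrow0$ along sequences.

**Lower bound on $T_r$.** This is the usual union bound. Fix $0<J<J'<J_*$. For large $n$, the probability that a strange segment of length exactly $n$ ends by time $e^{Jb_n}$ is at most $e^{-(J'-J)b_n}$. So almost surely this happens for only finitely many $n$. Since $b_n$ is nondecreasing, $T_r\ge e^{Jb_r}$ for all large $r$. Let $J\uparrow J_*$.

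**Bounds on $R_m$.** Let $J>J^*$. Almost surely every $T_r$ is finite, so $R_m\to\infty$. For large $m$,
$$m<T_{R_m+1}\le e^{Jb_{R_m+1}}.$$
This gives the first inequality of (3). If $b_{n+1}/b_n\to1$, then $b_{R_m+1}\sim b_{R_m}$, which gives the version with $b_{R_m}$.

Finally, let $0<J<J_*$. If $R_m$ stays bounded, then $b_{R_m}/\log m\to0$. Otherwise $m\ge T_{R_m}\ge e^{Jb_{R_m}}$ for large $m$. This gives the second inequality of (3). $\square$

This completes the proof of Theorem A.

Resampling one innovation to measure dependence is familiar from Wu [7]. Bounding the Efron–Stein sum in terms of the function itself is the self-bounding idea of [6, Chapter 3]. I have not seen Lemma 2, or this route to an Erdős–Rényi law, elsewhere.

## 4. Three examples

**The correction to (3) is necessary.** Let the $X_n$ be i.i.d. standard normal, and take $a_n=n2^n$, $b_n=n4^n$ and $A=(1,\infty)$. This is regime S4 with $\tau(y)=y^2$ and $I_*=I^*=1/2$. By (2), $\log T_r\sim b_r/2$. At $m=T_{r+1}-1$ we have $R_m\le r$. Therefore
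$$\liminf_m\frac{b_{R_m}}{\log m}\le\lim_r\frac{2b_r}{b_{r+1}}=\frac12<2=\frac1{I^*}.$$
The same argument shows that, whenever $0<I_*=I^*<\infty$, the printed inequality forces $b_{n+1}/b_n\to1$.

**The improvement in regime 1 can be strict.** In S1, let $\phi_i\ge0$, let $Z_0+1$ be standard exponential, and take $A=(1,3/2)$. Then $\Pi=(-\infty,1)$, and $I_l(x)=I_u(x)=x-\log(1+x)$ for $x>-1$. The set $A(\eta)$ is nonempty only for $\eta<1/4$, while $I_l\ge1-\log2>1/4$ on $A$. So $\Theta$ is empty and $I^*=\infty$. Theorem 1 gives $r^{-1}\log T_r\to1-\log2$.

**The bounds (1) alone do not imply the theorem.** Multiply the whole process by one independent fair $\{0,1\}$-valued variable. The result is stationary and still satisfies (1). But if $0\notin A$, then $T_r=\infty$ with probability at least $1/2$. The dependence between segments has to be controlled, and Lemma 2 does this.

## 5. Supplement: the ruin theorems

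This section is not needed for Theorem A. It shows that the six ruin theorems of [2] also follow from (1), with no functional large deviation principle.

The method is the classical principle of the largest term [8, 9, 10]. In [9, 10], early times are controlled by an additional uniform tail hypothesis. Here stationarity does that job.

Let $A\neq\emptyset$ and $\mu\in\mathbb R^d$. Suppose that $a_n$ and $b_n$ are regularly varying with indices $\omega>0$ and $\nu>0$, as they are in all six theorems. Put $n=n(u)=\min\{k:a_k\ge u\}$, so that $a_n\sim u$ as $u\to\infty$. Define
$$\rho(u)=P(S_k-a_k\mu\in uA\text{ for some }k\ge1),$$
$$\kappa(t)=\inf_{y\in A}t\cdot y,\qquad K(B)=\inf_{v>0,\ y\in B}v^\nu I_l(\mu+v^{-\omega}y).$$

**Theorem 3.**

(a) *In all regimes, $\liminf_u b_n^{-1}\log\rho(u)\ge-K(A^\circ)$.*

(b) *In regimes 2–4 (with $\alpha\beta>1$ in R4), suppose that $t\cdot\mu>0$ and $\kappa(t)>0$ for some $t$. Then $\limsup_u b_n^{-1}\log\rho(u)\le-K(\bar A)$.*

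*Proof.* Let $P_k=P(S_k/a_k\in\mu+(u/a_k)A)$, so that $\sup_kP_k\le\rho(u)\le\sum_kP_k$. If $k/n\to v>0$, then $u/a_k\to v^{-\omega}$ and $b_k/b_n\to v^\nu$.

(a) Take $y\in A^\circ$, $v>0$ and $k=\lceil vn\rceil$. For large $u$, the set $\mu+(u/a_k)A$ contains a fixed open ball around $\mu+v^{-\omega}y$. Apply (1) to this ball and optimize over $v$ and $y$.

(b) Write $I=I_l=I_u$. We first check that
$$L(\lambda)=o(|\lambda|)\ \text{ as }\lambda\to0,\qquad I(x)/|x|^{\nu/\omega}\to\infty\ \text{ as }|x|\to\infty.\tag{5}$$

In regime 2, $L(\lambda)=O(|\lambda|^2)$ on bounded sets, because this holds for $\Lambda$ and $h$ is bounded and square integrable. Hence $I$ is superlinear, while $\nu/\omega=1/(2-\alpha)\le1$.

In regimes 3 and 4, $0\le L(\lambda)\le C|\lambda|^\beta$, where $\beta=2$ in regime 3. So $I(x)\ge C'|x|^{\beta'}$ with $C'>0$ and $\beta'=\beta/(\beta-1)$. Also $\nu=1+\beta'(\omega+\alpha-2)<\beta'\omega$. This proves (5).

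*Late times.* We have $P_k\le P(t\cdot S_k/a_k\ge t\cdot\mu)$. For a small fixed $\delta>0$, on the half-space $t\cdot x\ge t\cdot\mu$ we have $I_u(x)\ge\delta\,t\cdot\mu-L(\delta t)>0$. Thus $P_k\le e^{-2\varepsilon b_k}$ for some $\varepsilon>0$ and all large $k$, uniformly in $u$. Since $\sum_ke^{-\varepsilon b_k}<\infty$, for every integer $M\geq1$,
$$\limsup_u b_n^{-1}\log\sum_{k>Mn}P_k\le-\varepsilon M^\nu.\tag{6}$$

As $M$ is arbitrary and $\log n=o(b_n)$, it remains to bound the largest $P_k$ with $k=k(u)\le Mn$. Passing to a subsequence, we may assume that $k/n\to v\in[0,M]$.

*The case $v>0$.* Fix $\delta\in(0,v)$. Eventually $\mu+(u/a_k)A$ lies in the closed set
$$\{\mu+w^{-\omega}y:\ |w-v|\le\delta,\ y\in\bar A\}.$$
On this set $I\ge(v+\delta)^{-\nu}K(\bar A)$. Applying (1) and letting $\delta\downarrow0$ gives $\limsup b_n^{-1}\log P_k\le-K(\bar A)$.

*The case $v=0$.* Ruin at time $k$ forces $|S_k|\ge\sigma u$, where $\sigma=\kappa(t)/|t|$. Fix $\delta>0$ and let $j=\lceil\delta n\rceil$. Since $S_{k+j}-S_k$ has the law of $S_j$,
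$$P_k\le P(|S_{k+j}|\ge\sigma u/2)+P(|S_j|\ge\sigma u/2).$$
Both $j$ and $k+j$ are asymptotic to $\delta n$, so (1) gives
$$\limsup b_n^{-1}\log P_k\le-\delta^\nu\inf\{I(x):|x|\ge\sigma\delta^{-\omega}/3\}.$$
By (5), the right side tends to $-\infty$ as $\delta\downarrow0$. $\square$

**Theorems 3.4, 3.6, 3.8, 3.9 and 3.11 of [2].** Their hypotheses include the existence of $t$ as in (b). After the substitution $c=v^{-\omega}$, their lower bounds are $-K(A^\circ)$.

When $\alpha=1$, which includes short memory, their upper bounds are $-K(\bar A)$. (Theorem 3.6 is printed without the minus sign. In regime 3, [2] takes $\Sigma$ invertible, so $K(\bar A)=K(A)$.)

When $\alpha<1$, their upper bounds are obtained by optimizing over $t$ either
$$-\inf_{v>0}\big\{v^{\nu-\omega}\kappa(t)+v^\nu(t\cdot\mu-L(t))\big\}$$
or, in R4,
$$-\inf_{v>0}\big\{\kappa(t)+v^\omega\, t\cdot\mu-v^{1+\beta(1-\alpha)}L(t)\big\}.$$
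Both quantities are at least $-K(\bar A)$. To see this, use $I(x)\ge\lambda\cdot x-L(\lambda)$ with $\lambda=t$ and with $\lambda=v^{\omega-\nu}t$, respectively. So (b) implies these bounds.

**Theorem 3.1 of [2] (regime S1).** Its lower bound is (a), applied at the points $y=v(\nabla\Lambda(t)-\mu)\in A^\circ$, because $I_l(\nabla\Lambda(t))=t\cdot\nabla\Lambda(t)-\Lambda(t)$.

Its upper bound says that $\limsup_u u^{-1}\log\rho(u)\le-\kappa(t)$ whenever $\kappa(t)>0$ and $C:=\sup_kEe^{t\cdot(S_k-k\mu)}<\infty$. For such $t$, the lower bound in (1), applied to small balls, gives $t\cdot x-I_l(x)\le t\cdot\mu$ for all $x$. By convex duality, $0\le\Lambda(t)\le t\cdot\mu$.

If $t\cdot\mu=0$, then $\Lambda(t)=0$, so $t\cdot Z_0=0$ almost surely and $\rho(u)=0$. If $t\cdot\mu>0$, then the proof of (6) applies, because $\Pi$ contains a neighborhood of $0$ and $\Lambda(\lambda)=O(|\lambda|^2)$ near $0$. Each of the remaining $Mn$ terms satisfies $P_k\le Ce^{-u\kappa(t)}$ by Markov's inequality, as in [2]. Letting $M\to\infty$ gives the bound.

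## References

[1] S. Ghosh and G. Samorodnitsky, The effect of memory on functional large deviations of infinite moving average processes, *Stochastic Process. Appl.* 119 (2009), 534–561. arXiv:0708.0865.

[2] S. Ghosh and G. Samorodnitsky, Long strange segments, ruin probabilities and the effect of memory on moving average processes, arXiv:1002.2751 (2010).

[3] P. Erdős and A. Rényi, On a new law of large numbers, *J. Analyse Math.* 23 (1970), 103–111.

[4] N. Haydn and M. Nicol, Erdős–Rényi laws for exponentially and polynomially mixing dynamical systems, arXiv:2103.00645.

[5] B. Efron and C. Stein, The jackknife estimate of variance, *Ann. Statist.* 9 (1981), 586–596.

[6] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[7] W. B. Wu, Nonlinear system theory: another look at dependence, *Proc. Natl. Acad. Sci. USA* 102 (2005), 14150–14154.

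[8] N. G. Duffield and N. O'Connell, Large deviations and overflow probabilities for the general single-server queue, with applications, *Math. Proc. Cambridge Philos. Soc.* 118 (1995), 363–374.

[9] K. Duffy, J. T. Lewis and W. G. Sullivan, Logarithmic asymptotics for the supremum of a stochastic process, *Ann. Appl. Probab.* 13 (2003), 430–445.

[10] K. M. Kosiński and M. Mandjes, Logarithmic asymptotics for multidimensional extremes under non-linear scalings, arXiv:1211.1318.
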